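\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\title[The circle problem for matrices]{The optimal exponent in the circle problem for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P21; Secondary 11F27, 11H60}
\keywords{Lattice points, operator norm ball, Siegel theta series}

\begin{document}

\begin{abstract}
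In 1955 Herz asked for the number of integral $k\times m$ matrices $T$ with $T^tT\le R$. Felber recently obtained an asymptotic formula and conjectured that for large $k$ the optimal relative error is $\lambda^{-1}$, where $\lambda$ is the least eigenvalue of $R$. We prove that the optimal relative error is $\lambda^{-(m+1)/2+o(1)}$ for every $k\ge m+3$, and $\lambda^{-m/2+o(1)}$ for $k=m$. We also give upper and lower bounds in the two remaining cases, which correspond to the circle problem and the sphere problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine the best possible exponent in the error term of Herz's lattice point problem for $k\times m$ matrices, for all $m\geq 2$ and all $k\ge m$ other than $m+1$ and $m+2$ (see Theorem \ref{thm:main}). We first describe the problem, and then state the upper and lower bounds from which the theorem follows.

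\subsection{Herz's problem}
Let $k\ge m\ge1$ and let $R$ be a real positive definite $m\times m$ matrix with least eigenvalue $\lambda(R)$. Write $S\le R$ if $R-S$ is positive semidefinite, and put
$$
N_k(R):=\#\{T\in\ZZ^{k\times m}:T^tT\le R\}.
$$
Let $B:=\{X\in\RR^{k\times m}:X^tX\le I\}$ be the unit ball of the operator norm. We define the \textbf{relative error} $E_k(R)$ by
$$
N_k(R)=\vol(B)\det(R)^{k/2}\,(1+E_k(R)).
$$
Let $\delta(k,m)$ be the supremum of all $\delta$ such that $E_k(R)\ll\lambda(R)^{-\delta}$ for $\lambda(R)\ge1$.

For $m=1$ one is counting lattice points in a Euclidean ball. Trivially $\delta(1,1)=\frac12$, and $\delta(k,1)=1$ for $k\ge4$ by work of Landau and Walfisz. The cases $k=2$ and $k=3$ are the circle and sphere problems, where the conjectured values are $\frac34$ and $1$. See \cite{IKKN} for a survey.

The problem for general $m$ was posed by Herz in his paper on Bessel functions of matrix argument \cite{Herz}. Using bounds for these functions due to Faraut, Travaglini and Kalliterakis, Felber \cite[Theorem 1.1]{Felber} proved
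$$
\delta(k,m)\ge 1-\frac{m}{k+2m+1}.
$$
To our knowledge this is the best result to date. The introduction of \cite{Felber} leaves the following questions open:
\begin{enumerate}
\item[(a)] Is $E_k(R)\ll\lambda(R)^{-1}$ when $k$ is large compared to $m$?
\item[(b)] Is this bound optimal?
\item[(c)] What lower bounds can one prove for the error term?
\end{enumerate}
It is conjectured there that (a) and (b) both have affirmative answers.

\begin{thm}\label{thm:main}
Let $m\ge2$. Then
$$
\delta(m,m)=\frac m2\qquad\text{and}\qquad \delta(k,m)=\frac{m+1}2\quad\text{for all }k\ge m+3.
$$
\end{thm}

Thus the answer to (a) is yes, and the answer to (b) is no for every $m\ge2$.

\subsection{Upper and lower bounds}
From now on $k\ge m\ge2$. Put
\begin{equation}\label{ell}
\ell:=\min(k-m,3),\qquad\text{except that $\ell:=0$ if $(k,m)=(3,2)$.}
\end{equation}
Let $\mu(R)\ge\lambda(R)$ be the minimum of $v^tRv$ over nonzero $v\in\ZZ^m$.

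\begin{thm}\label{thm:upper}
For $\mu(R)\ge1$ and $\varepsilon>0$ one has
$$
E_k(R)\ll_{k,m,\varepsilon}\mu(R)^{-m/2-\ell/6+\varepsilon}.
$$
\end{thm}

The next theorem answers question (c). It applies even if $R$ is kept in an arbitrarily narrow open cone.

\begin{thm}\label{thm:lower}
Let $\mathcal U$ be a nonempty open set of positive definite matrices. For all sufficiently large $\lambda$ one has
$$
\sup_{R\in\lambda\,\mathcal U}|E_k(R)|\gg_{k,m,\mathcal U}\lambda^{-(m+1)/2}+\lambda^{-(k+m)/4}.
$$
\end{thm}

Together these give
\begin{equation}\label{both}
\frac m2+\frac\ell6\le\delta(k,m)\le\frac m2+\frac{\min(k-m,2)}4,
\end{equation}
and Theorem \ref{thm:main} follows.

\begin{rems}
(1) We do not determine $\delta(k,m)$ for $k=m+1$ or $k=m+2$. If one formally puts $m=1$, the left side of \eqref{both} becomes the exponent of Sierpi\'nski for the circle and that of Chen and Vinogradov for the sphere. The right side becomes the conjectured exponent.

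(2) Taking $R=\rho^2I$, we see that the number of integral $k\times m$ matrices of operator norm at most $\rho$ is $\vol(B)\rho^{km}+O(\rho^{km-m-\ell/3+\varepsilon})$. For the Euclidean norm the exponent $km-2$ cannot be lowered.

(3) The volume of the slice of $B$ with given first column $z$ is proportional to $(1-|z|^2)^{(m-1)/2}$. When all other columns are allowed to be very long, the problem therefore turns into a Riesz mean of order $(m-1)/2$ for the ball in $\RR^k$. This explains why the exponent grows with $m$. Such means were studied by Landau, Jarn\'ik and Nov\'ak, and the two exponents in Theorem \ref{thm:lower} are the ones familiar from that setting.

(4) Theorem \ref{thm:upper} holds uniformly for shifted lattices, and with $T^tQT$ in place of $T^tT$ for any fixed rational positive definite $Q$ (see \S\ref{sec:upper}).
\end{rems}

\subsection{Outline}
We collect facts on Gaussian sums and random lattices in \S\ref{sec:prelim}. In \S\ref{sec:poisson} we smooth the indicator function of $B$ by a function of $\det(I-X^tX)$. This treats the smooth part of the boundary at a finer scale than the singular part. Poisson summation in each row then expresses the error as an integral of theta series over symmetric matrices. We majorize these series by Gaussian sums over symplectic lattices, as in the work of G\"otze \cite{Gotze}, Buterus, G\"otze, Hille and Margulis \cite{BGHM}, and Marklof and Welsh \cite{MW}.

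The resulting integral changes only by a bounded factor when the lattice is distorted by a bounded amount. In \S\ref{sec:random} we use this to replace the given lattice by a random one, in the spirit of the thickening arguments of homogeneous dynamics (see \cite{EM}). The theta series is controlled by a single dense sublattice, and in \S\ref{sec:moment} we obtain cancellation on that sublattice. Siegel's mean value theorem lets us sum over all sublattices, which proves Theorem \ref{thm:upper} in \S\ref{sec:upper}. Theorem \ref{thm:lower} is proved independently in \S\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\kappa:=(m+1)/2$ and $e(t):=e^{2\pi it}$. We write $\Sym$ for the space of real symmetric $m\times m$ matrices, $W[\xi]:=\xi^tW\xi$, and $\|\cdot\|$ for the operator norm.

A lattice $\Lambda$ is a discrete subgroup of a Euclidean space. Its covolume $|\Lambda|$ and its dual $\Lambda^*$ are taken in its span, and the zero lattice has covolume $1$. The length of a shortest nonzero vector is $\min\Lambda$. The letters $M$ and $\Gamma$ denote lattices of full rank in $\RR^m$.

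We fix a small $\varepsilon>0$ and let $\rho$ be a large parameter. Implied constants may depend on $k,m,\varepsilon$ and on fixed test functions. The letter $C$ denotes constants depending only on $k$ and $m$. We write $a\lesssim b$ for $a\ll\rho^{C\varepsilon}b$. A quantity is \textbf{negligible} if it is $O_A(\rho^{-A})$ for all $A$.

\subsection{Gaussian sums}
Put $\vartheta(\Lambda):=\sum_{\xi\in\Lambda}e^{-\pi|\xi|^2}$. For $y,z$ in the span of $\Lambda$, Poisson summation gives
\begin{equation}\label{pos}
\Big|\sum_{\xi\in y+\Lambda}e^{-\pi|\xi|^2}e(\xi^tz)\Big|\le\frac1{|\Lambda|}\sum_{x\in\Lambda^*}e^{-\pi|x-z|^2}=\sum_{\xi\in\Lambda}e^{-\pi|\xi|^2}e(\xi^tz).
\end{equation}
It also gives $\vartheta(t\Lambda)\le t^{-\operatorname{rank}\Lambda}\vartheta(\Lambda)$ for $0<t\le1$. Hence
\begin{equation}\label{distort}
\vartheta(g\Lambda)\asymp\vartheta(\Lambda)\qquad\text{if }\|g\|,\|g^{-1}\|\ll1.
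\end{equation}
A packing argument shows that
\begin{equation}\label{sparse}
\vartheta(\Lambda)-1\ll e^{-(\min\Lambda)^2}\qquad\text{if }\min\Lambda\ge1.
\end{equation}
For $\Lambda\subset\RR^m$ and $W\in\Sym$ we define
$$
\Psi(\Lambda,W):=\sum_{\xi,\xi'\in\Lambda}e^{-\pi(|\xi|^2+|\xi'|^2)}e(\xi^tW\xi').
$$
Each sum over $\xi'$ is positive by \eqref{pos}, so $1\le\Psi(\Lambda,W)\le\vartheta(\Lambda)^2$.

A \textbf{core} of $\Gamma$ is a sublattice of least covolume among the sublattices of all ranks $0,\dots,m$ (compare \cite{Grayson}). A core is primitive.

\begin{lem}\label{lem:core}
Let $\Lambda$ be a core of $\Gamma$ and let $V:=|\Lambda|^{-1}\ge1$. Then
$$
\min\Lambda^*\ge1,\qquad\vartheta(\Gamma)\asymp V,\qquad\Psi(\Gamma,W)\ll\Psi(\Lambda,W).
$$
\end{lem}

\begin{proof}
If $\zeta\in\Lambda^*$ is primitive then $\Lambda\cap\zeta^\perp$ has covolume $|\zeta||\Lambda|$, so $|\zeta|\ge1$. Thus $\vartheta(\Lambda)=V\vartheta(\Lambda^*)\asymp V$. Likewise the projection $\overline\Gamma$ of $\Gamma$ to $\Lambda^\perp$ has no nonzero vector shorter than $1$, so $\vartheta(\overline\Gamma)\ll1$. Splitting $\Gamma$ into cosets of $\Lambda$ and using \eqref{pos}, we obtain for every $z\in\RR^m$
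$$
\sum_{\xi\in\Gamma}e^{-\pi|\xi|^2}e(\xi^tz)\le\vartheta(\overline\Gamma)\sum_{\xi\in\Lambda}e^{-\pi|\xi|^2}e(\xi^tz).
$$
The case $z=0$ gives $\vartheta(\Gamma)\asymp V$. Applying the inequality first to the sum over $\xi'$ in $\Psi$, and then to the sum over $\xi$, gives the last assertion.
\end{proof}

\subsection{Random lattices}
Let $d\Gamma$ be a $\GL_m(\RR)$-invariant measure on the space $\GL_m(\RR)/\GL_m(\ZZ)$ of all full lattices. Fix $1\le j\le m$. We write $\EE_\omega$ for the rotation invariant average over $j$-dimensional subspaces $\omega\subset\RR^m$. We write $\EE_{\Lambda|\omega,V}$ for the invariant average over lattices spanning $\omega$ with covolume $1/V$. For $G\ge0$ and $\nu>0$ one has
\begin{equation}\label{siegel}
\int_{|\Gamma|\asymp1/\nu}\ \sum_{\substack{\Lambda\subset\Gamma\text{ primitive}\\ \operatorname{rank}\Lambda=j}}G(\Lambda)\,d\Gamma\ll\nu^j\int_0^\infty\EE_\omega\EE_{\Lambda|\omega,V}\,G(\Lambda)\,V^{-m}\frac{dV}V.
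\end{equation}
This is clear for $j=m$. For $j<m$ it is Siegel's mean value theorem \cite{Siegel,MR}. That theorem says that, on average over lattices of covolume $1/\nu$, summation over primitive $j$-tuples is a constant times $\nu^j$ times Lebesgue measure on $(\RR^m)^j$. To obtain \eqref{siegel} one writes this Lebesgue measure as a constant times $|\det g|^m\,dg\,d\omega$, with $dg$ a Haar measure on $\GL(\omega)$.

Put $\xi\circ\xi':=\frac12(\xi\xi'^t+\xi'\xi^t)$. Let $s(\Lambda)$ be the number of elements of norm at most $1$ in the group generated by the $\xi\circ\xi'$ with $\xi,\xi'\in\Lambda$.

\begin{lem}\label{lem:sym}
If $D\le\rho^C$ then
$$
\EE_{\Lambda|\omega,1/D}\big[s(\Lambda)\one(\min\Lambda\ge\rho^{-C})\big]\lesssim1+D^{-j-1}.
$$
\end{lem}

\begin{proof}
Choose integers $t_1\ge\dots\ge t_j$ such that the successive minima of $\Lambda$ are $\asymp e^{-t_i}$. There are $\lesssim1$ possibilities for $(t_i)$, and $\sum t_i=-\log D+O(1)$. By the formula for Haar measure on a Siegel set, a given $(t_i)$ occurs with probability $\ll\prod_{i<l}e^{-(t_i-t_l)}$. In a reduced basis one sees that $s(\Lambda)\ll\prod_{i\le l}(1+e^{t_i+t_l})$. With $t_+:=\max(t,0)$, it therefore suffices to prove
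\begin{equation}\label{ineq}
\sum_{i\le l}(t_i+t_l)_+\le\sum_{i<l}|t_i-t_l|+(j+1)\Big(\sum_it_i\Big)_+
\end{equation}
for real $t_i$.

Subtracting the mean from each $t_i$ lowers the left side by at most $(j+1)(\sum t_i)_+$. So we may assume that $\sum t_i=0$. Let $\sigma:=\sum(t_i)_+$. The pairs with $t_i>0\ge t_l$ contribute exactly $j\sigma$ to the right side of \eqref{ineq}. The left side equals
$$
(j+1)\sigma-\sum_{t_i>0}\ \sum_{t_l\le0}\min(t_i,|t_l|).
$$
The inner sum is at least $\min(t_i,\sigma)=t_i$, so the left side is at most $j\sigma$.
\end{proof}

A \textbf{type} is a sequence $w=(w_1\ge\dots\ge w_m\ge1)$ of powers of $2$. We put
$$
|w|:=w_1\cdots w_m,\qquad a=a_w:=\diag(w_1^{1/2},\dots,w_m^{1/2}).
$$
Let $J(\omega)$ be the factor by which $a$ multiplies $j$-dimensional volumes in $\omega$. Then $1\le J(\omega)\le|w|^{1/2}$.

\begin{lem}\label{lem:grass}
If $|w|\le\rho^C$ then $\EE_\omega J(\omega)^{-j}\lesssim\prod_{i\le j}w_i^{-(j-i+1)/2}$.
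\end{lem}

\begin{proof}
Let $\omega_i:=\omega\cap\langle e_i,\dots,e_m\rangle$, which almost surely has dimension $j-i+1$. For $i\le j$ let $u_i\in\omega_i$ be a unit vector orthogonal to $\omega_{i+1}$, and let $\theta_i:=|u_i^te_i|$. The distance from $au_i$ to $a\omega_{i+1}$ is at least $1$ because $a$ is expanding. It is at least $w_i^{1/2}\theta_i$, as one sees from the $i$th coordinate. Hence
$$
J(\omega)\ge\prod_{i\le j}\max(1,w_i^{1/2}\theta_i).
$$
Given $\theta_1,\dots,\theta_{i-1}$, the subspace $\omega_i$ is uniformly distributed in $\langle e_i,\dots,e_m\rangle$, and $\theta_i$ is the length of the projection of $e_i$ to it. So $\theta_i\le t$ has conditional probability $\ll t^{j-i+1}$. The conditional mean of $\max(1,w_i^{1/2}\theta_i)^{-j}$ is therefore $\lesssim w_i^{-(j-i+1)/2}$.
\end{proof}

\section{Poisson summation for a smoothed count}\label{sec:poisson}

Let $M\subset\RR^m$ be a lattice and let $y_1,\dots,y_k\in\RR^m$. For a function $f$ on $\RR^{k\times m}$ put
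\begin{equation}\label{Sigma}
\Sigma(f):=|M|^{-k}\sum_Xf(X),
\end{equation}
where the $r$th row of $X$ runs over $y_r+M^*$. All estimates will be uniform in the $y_r$. In this section and the next we assume that $M$ is \textbf{balanced}, meaning that
$$
\min M\ge\rho,\qquad|M|\ll\rho^m.
$$

\subsection{The smoothing}
Put
$$
\eta:=\rho^{-m-\ell/3}.
$$
Let $h$ be a smooth function on $[0,\infty)$ that vanishes near $0$ and is constant near $\infty$. We define
$$
f_h(X):=\one_B(X)\,h\big(\eta^{-1}\det(I-X^tX)\big).
$$

For $W\in\Sym$ with eigenvalues $x_1,\dots,x_m$ we write
$$
Z:=I+iW,\qquad P=P(W):=|\det Z|,\qquad\Gamma_W:=(I+W^2)^{-1/2}M.
$$
We set $\det Z^s:=\prod_l(1+ix_l)^s$, with principal branches. Let $\gamma_m(s):=\prod_{l=0}^{m-1}\Gamma(s-l/2)$, a product of gamma functions. For $\operatorname{Re}s>m$ the Ingham--Siegel integral
$$
\int_{\Sym}e^{\tr(AZ)}\det Z^{-s}\,dW
$$
converges absolutely. It equals $c_m\gamma_m(s)^{-1}(\det A)^{s-\kappa}$ if $A\in\Sym$ is positive definite, and $0$ otherwise, for a constant $c_m>0$. This is Fourier inversion for the gamma integral of the cone \cite[Chapter VII]{FK}.

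The function $\widetilde h(s):=\int_0^\infty h(y)y^{-s-1}dy$ is holomorphic for $\operatorname{Re}s>0$ and decays rapidly in vertical strips. Mellin inversion gives
\begin{equation}\label{laplace}
f_h(X)=\int_{\Sym}K(W)\,e^{\pi\tr Z(I-X^tX)}\,dW,
\end{equation}
where
$$
K(W):=\frac1{2\pi ic_m}\int_{\operatorname{Re}s=\sigma}\widetilde h(s)\gamma_m(s+\kappa)(\pi^m\eta)^{-s}\det Z^{-s-\kappa}\,ds.
$$
Since $|\arg(1+ix_l)|<\pi/2$, Stirling's formula shows that the decay of $\gamma_m$ compensates the exponential growth of $\det Z^{-s}$. We may therefore take any $\sigma>0$. Viewing $K$ as a function of the eigenvalues, we get
\begin{equation}\label{K}
|K|+(1+|x_1|)\Big|\frac{\partial K}{\partial x_1}\Big|\ll_\sigma P^{-\kappa}(\eta P)^{-\sigma}.
\end{equation}

\subsection{Theta series}
By Poisson summation,
\begin{equation}\label{row}
\frac1{|M|}\sum_{x\in y_r+M^*}e^{-\pi Z[x]}=\det Z^{-1/2}\,\Theta_r,\qquad\Theta_r:=\sum_{u\in M}e(u^ty_r)e^{-\pi Z^{-1}[u]}.
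\end{equation}
Inserting this in \eqref{laplace} gives
\begin{equation}\label{error}
\Sigma(f_h)-\int f_h=\int_{\Sym}K(W)\,e^{\pi\tr Z}\det Z^{-k/2}\,(\Theta_1\cdots\Theta_k-1)\,dW.
\end{equation}

\begin{lem}\label{lem:theta}
One has $|\Theta_r-1|\le\vartheta(\Gamma_W)-1$ and $|\Theta_r|^2\ll\min(P,\Psi(\Gamma_W,W))$. Moreover, if $\|g\|,\|g^{-1}\|\ll1$, then each of
$$
1+\|W\|,\quad P,\quad\min\Gamma_W,\quad\vartheta(\Gamma_W),\quad\Psi(\Gamma_W,W)
$$
changes by a bounded factor when $(M,W)$ is replaced by $(gM,gWg^t)$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_W$. Since $Z^{-1}=(I-iW)(I+W^2)^{-1}$, there is a character $\chi$ of $\Gamma$ with
$$
\Theta_r=\sum_{\xi\in\Gamma}\chi(\xi)e^{-\pi|\xi|^2}e(W[\xi]/2).
$$
This gives the first inequality. By \eqref{pos} the left side of \eqref{row} is at most $\vartheta(M)\ll1$ in absolute value, so $|\Theta_r|^2\ll P$. Next,
$$
|\Theta_r|^2=\sum_{\xi\in\Gamma}\chi(\xi)e^{-\pi|\xi|^2/2}\sum_{\zeta\in\xi/2+\Gamma}e^{-2\pi|\zeta|^2}e(\xi^tW\zeta).
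$$
Let $\mathcal S:=\{(\xi,x-W\xi):\xi\in\Gamma,\ x\in\Gamma^*\}$. By \eqref{pos} and \eqref{distort},
$$
|\Theta_r|^2\le|\Gamma|^{-1}\vartheta(2^{-1/2}\mathcal S)\ll|\Gamma|^{-1}\vartheta(\mathcal S)=\Psi(\Gamma,W).
$$

If $\xi=(I+W^2)^{-1/2}u$ and $x=(I+W^2)^{1/2}v$, then $|\xi|^2+|x-W\xi|^2=|v|^2+|u-Wv|^2$. Therefore
\begin{equation}\label{primal}
\Psi(\Gamma_W,W)=\frac P{|M|}\sum_{u\in M,\ v\in M^*}e^{-\pi(|v|^2+|u-Wv|^2)},
\end{equation}
and $|\xi|^2$ is the minimum of $|v|^2+|u-Wv|^2$ over $v\in\RR^m$. The substitution in the lemma sends $(v,u-Wv)$ to $(g^{-t}v,g(u-Wv))$. It also changes the singular values of $W$ by bounded factors. The last assertion now follows from \eqref{distort}.
\end{proof}

\subsection{Reduction to positive integrals}
Let $n:=m+\ell$. By \eqref{ell} one has $4\le n\le k$ whenever $\ell\ge1$. For any lattice $\Gamma$ and any $W\in\Sym$ define
\begin{align*}
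F_1(\Gamma,W)&:=(1+\|W\|)^{-1/2}P^{-m/2-\ell/3}\,\vartheta(\Gamma)^{m+\ell/3},\\
F_2(\Gamma,W)&:=\min\Big(1,\frac{\Psi(\Gamma,W)}P\Big)^{n/2}\min\Big(1,\frac{\vartheta(\Gamma)^2}{P^{1/2}}\Big).
\end{align*}
Put $\mathcal I(F):=\int P^{-\kappa}F(\Gamma_W,W)\,dW$, where the integral is over those $W$ with
\begin{equation}\label{range}
P\le\rho^{2\varepsilon}\eta^{-1},\qquad\min\Gamma_W\le\log\rho.
\end{equation}
For a type $w$ let $\mathcal D_w:=\{x\in\RR^m:w_l\le1+|x_l|<2w_l\text{ for all }l\}$. Let $\Omega_w$ be the set of matrices $o\diag(x)o^t$ with $o\in\mathrm O(m)$ and $x\in\mathcal D_w$. The sets $\Omega_w$ partition $\Sym$, and $P\asymp|w|$ on $\Omega_w$.

\begin{prop}\label{prop:reduce}
One has $|\Sigma(f_h)-\int f_h|\lesssim\eta+\mathcal I(F_1)+\mathcal I(F_2)$. If $\ell=0$ the last term may be omitted.
\end{prop}

\begin{proof}
By Lemma \ref{lem:theta} and \eqref{K} with $\sigma$ large, the types with $|w|>\rho^\varepsilon\eta^{-1}$ contribute negligibly to \eqref{error}. For the other types we use \eqref{K} with $\sigma=\varepsilon$. We integrate over $\Omega_w$ in polar coordinates. Up to a factor $\asymp1$ depending only on $w$, the measure is $\Delta(x)\,dx\,do$ on $\mathcal D_w\times\mathrm O(m)$, where $\Delta(x):=\prod_{l<l'}|x_l-x_{l'}|$. Fix $w$ and $o$. There are two ways to estimate the integral over $x$.

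The first uses oscillation in $x_1$. Expand $\Theta_1\cdots\Theta_k-1$ as a sum over nonzero $(u_1,\dots,u_k)\in M^k$, and put $b_l:=\sum_r(u_r^toe_l)^2$. As a function of $x_1$, the corresponding term is a constant times
$$
K\,\Delta\,\det Z^{-k/2}\,e^{-\pi b_1/(1+x_1^2)}\,e^{\pi i\phi(x_1)},\qquad\phi(x):=x+\frac{b_1x}{1+x^2}.
$$
Suppose $w_1\ge4$. On each of the two intervals over which $x_1$ ranges one has $|\phi''|\asymp b_1w_1^{-3}$. If $b_1\le w_1^2/4$ then $\phi'\ge\frac12$ and $\phi'$ is monotone. Otherwise $|\phi''|\gg1/w_1$. In both cases van der Corput's lemma \cite[Chapter VIII, \S1]{Stein} bounds the integral of $e^{\pi i\phi}$ over any subinterval by $O(w_1^{1/2})$. For $w_1<4$ this bound is trivial.

The supremum and the variation in $x_1$ of the four other factors are respectively
$$
\lesssim|w|^{-\kappa},\qquad\ll\prod_lw_l^{m-l},\qquad\ll|w|^{-k/2},\qquad\ll e^{-\pi b_1/(4w_1^2)}.
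$$
We integrate by parts in $x_1$, integrate trivially in the other variables, and sum over the $u_r$. Note that $\int_{\mathcal D_w}\Delta\,dx\asymp\prod_lw_l^{m-l+1}$, and that $4w_l^2\le9(1+x_l^2)$ on $\mathcal D_w$. The integral over $x$ is therefore
\begin{equation}\label{first}
\lesssim\int_{\mathcal D_w}P^{-\kappa}(1+\|W\|)^{-1/2}P^{-k/2}\big(\vartheta(\tfrac13\Gamma_W)^k-1\big)\Delta\,dx.
\end{equation}
The second estimate is the trivial one, namely
\begin{equation}\label{second}
\lesssim\int_{\mathcal D_w}P^{-\kappa}P^{-k/2}\,|\Theta_1\cdots\Theta_k-1|\,\Delta\,dx.
\end{equation}
By \eqref{sparse} and Lemma \ref{lem:theta}, both integrands are negligible where $\min\Gamma_W>\log\rho$. Write $\vartheta=\vartheta(\Gamma_W)$ and $\Psi=\Psi(\Gamma_W,W)$. Apart from the factor $P^{-\kappa}\Delta$, the integrands are respectively
$$
\ll G_1:=(1+\|W\|)^{-1/2}(\vartheta^2/P)^{k/2},\qquad\ll G_2:=\min(1,\Psi/P)^{k/2}.
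$$

If $\ell=0$ we always use \eqref{first}. For $k=m$ one has $G_1=F_1$. Suppose $(k,m)=(3,2)$. A core $\Lambda$ of $\Gamma_W$ of rank $j\ge1$ satisfies $\rho^j\ll|(I+W^2)^{1/2}\Lambda|\le P|\Lambda|$. Since $P\lesssim\rho^2$, this gives $\vartheta\ll1+P/\rho\lesssim P^{1/2}$. Hence $G_1\lesssim F_1$.

Now let $\ell\ge1$. By \eqref{distort}, $\vartheta$ varies by a bounded factor on $\mathcal D_w$. If $\vartheta\le P^{1/4}$ somewhere on $\mathcal D_w$ we use \eqref{first}, and then
$$
G_1\ll(1+\|W\|)^{-1/2}(\vartheta^2/P)^{n/2}(P^{1/2}/\vartheta^2)^{\ell/3}=F_1.
$$
Otherwise we use \eqref{second}, and then $G_2\le F_2$.
\end{proof}

\section{Passing to a random lattice}\label{sec:random}

For a type $w$ put
$$
\beta(w):=\prod_{i<l}(w_i/w_l)^{1/2}=\prod_iw_i^{\kappa-i},\qquad\mathcal B_w:=\{aUa:U\in\Sym,\ \|U\|\le C\}.
$$
We write $\EE_W$ for the average over $\mathcal B_w$. Let $\mathcal X_w$ be the set of lattices $\Gamma$ satisfying, with suitable implied constants,
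\begin{equation}\label{Xw}
|\Gamma|\asymp\rho^m/|w|,\qquad\min\Gamma\ll\log\rho,\qquad|a\Lambda|\gg\rho^j|w|^{-1/2},
\end{equation}
the last condition being imposed on all sublattices $\Lambda\subset\Gamma$ of all ranks $j\geq1$.

\begin{prop}\label{prop:random}
Let $F\in\{F_1,F_2\}$. There is a type $w$ with $\eta|w|\lesssim1$ such that
$$
\mathcal I(F)\lesssim\beta(w)\int_{\mathcal X_w}\EE_W\big[\one_{\Omega_w}(W)F(\Gamma,W)\big]\,d\Gamma.
$$
\end{prop}

The gain is that $\Gamma$ and $W$ are independent on the right side.

\begin{proof}
Let $g$ run over a compact neighborhood of the identity in $\GL_m(\RR)$. By Lemma \ref{lem:theta} and the substitution $W\mapsto gWg^t$, the integral $\mathcal I(F)$ is bounded by a constant times the same integral for $gM$, with the bounds in \eqref{range} relaxed by a constant factor.

The lattices $gM$ lie in a set $\mathcal K=\{M':\min M'\ge\rho/C,\ |M'|\le C\rho^m\}$. By Mahler's criterion $\rho^{-1}\mathcal K$ is compact, so the map $g\mapsto gM$ has bounded multiplicity. We average over $g$ and make the measure preserving substitution $\Gamma=(I+W^2)^{-1/2}M'$. As there are $\lesssim1$ relevant types, we obtain for one of them
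$$
\mathcal I(F)\lesssim|w|^{-\kappa}\int_{\Omega_w}\widetilde F(W)\,dW,\qquad\widetilde F(W):=\int_{\substack{(I+W^2)^{1/2}\Gamma\in\mathcal K\\ \min\Gamma\le C\log\rho}}F(\Gamma,W)\,d\Gamma.
$$
The function $\widetilde F$ is invariant under conjugation by $\mathrm O(m)$.

Let $x\in\mathcal D_w$ and let $o=\exp(u)$, where $u$ is skew-symmetric and $|u_{il}|\le(w_l/w_i)^{1/2}/m$ for $i<l$. These $o$ form a set of measure $\gg\beta(w)^{-1}$. For each of them $a^{-1}ua$ is bounded, hence so is $a^{-1}oa$, and therefore $o\diag(x)o^t\in\mathcal B_w$ if the constant defining $\mathcal B_w$ is large enough. Thus a proportion $\gg\beta(w)^{-1}$ of every conjugacy class in $\Omega_w$ lies in $\mathcal B_w$. Since $\vol(\mathcal B_w)\asymp|w|^\kappa$, we conclude that
$$
|w|^{-\kappa}\int_{\Omega_w}\widetilde F\,dW\ll\beta(w)\,\EE_W[\one_{\Omega_w}\widetilde F].
$$

It remains to check \eqref{Xw} when $W=aUa\in\mathcal B_w\cap\Omega_w$ and $\Gamma$ occurs in $\widetilde F(W)$. The first two conditions are clear. For the third, observe that
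$$
I+W^2\le a(I+Ua^2U)a,\qquad\det(I+Ua^2U)=\det(I+aU^2a)\ll|w|.
$$
Passing from the standard form to a form $H\ge I$ multiplies covolumes of any rank by at most $\det H^{1/2}$. Together with Minkowski's theorem this gives
$$
\rho^j\ll|(I+W^2)^{1/2}\Lambda|\ll|w|^{1/2}|a\Lambda|.\qedhere
$$
\end{proof}

\section{The second moment of $\Psi$}\label{sec:moment}

Let $w$ be a type with $|w|\le\rho^C$, let $\omega$ be a subspace of dimension $j\ge1$, and let $1\le V\le\rho^C$. Put
$$
D:=\frac{J(\omega)}V,\qquad V_*:=\min(V,|w|^{1/2}),\qquad V_j:=\begin{cases}V_*&\text{if }j=1,\\ V&\text{if }j\ge2.\end{cases}
$$

\begin{prop}\label{prop:moment}
One has
$$
\EE_{\Lambda|\omega,V}\Big[\one(\min\Lambda^*\ge1)\,\EE_W\min(\Psi(\Lambda,W),|w|)^2\Big]\lesssim V^2+V_j^2D^{-j-1}.
$$
\end{prop}

\begin{proof}
If $\min\Lambda^*\ge1$ then $\vartheta(\Lambda)\ll V$. Summing over the multiples of a shortest vector shows that $\min\Lambda\gg1/V$.

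Assume first that $j\ge2$. Write
$$
\Psi(\Lambda,W)=\sum_Sc(S)e(\tr SW),\qquad c(S):=\sum_{\xi\circ\xi'=S}e^{-\pi(|\xi|^2+|\xi'|^2)}.
$$
Then $\sum_Sc(S)\ll V^2$ and $c(0)\ll V$. Let $S=\xi\circ\xi'\ne0$, and write $\xi=qu$ and $\xi'=q'u'$ with $u,u'$ primitive and $q,q'\ge1$. By unique factorization of polynomials, $S$ determines the pair of lines $\{\RR u,\RR u'\}$, the integer $qq'$ and the product $|\xi||\xi'|$. Moreover $qq'\ll V^2|\xi||\xi'|$. The divisor bound gives
$$
c(S)\ll(V^2|\xi||\xi'|)^\varepsilon e^{-2\pi|\xi||\xi'|}\lesssim1.
$$
Therefore $\sum_Sc(S)^2\lesssim V^2$.

Majorize the indicator function of $\|U\|\le C$ by a Schwartz function whose Fourier transform is supported in the unit ball. Since $\tr(S\,aUa)=\tr(aSa\,U)$ and $a(\xi\circ\xi')a=a\xi\circ a\xi'$, we obtain
$$
\EE_W\Psi(\Lambda,W)^2\ll\sum_{\|a(S-S')a\|\le1}c(S)c(S')\le s(a\Lambda)\sum_Sc(S)^2\lesssim V^2s(a\Lambda).
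$$
The lattice $a\Lambda$ is distributed invariantly among the lattices of covolume $D$ in $a\omega$, and $\min a\Lambda\gg1/V$. Lemma \ref{lem:sym} completes the proof in this case.

Now let $j=1$, so that $\Lambda=\ZZ\xi$ with $|\xi|=1/V$. We may assume $V>4$. The variable $y:=W[\xi]=U[a\xi]$ satisfies $|y|\ll D^2$ and has density $\ll D^{-2}$. By \eqref{pos}, $\Psi(\Lambda,W)=V\vartheta(\mathcal S)$ for the unimodular plane lattice
$$
\mathcal S=\{(q/V,\,V(p-qy)):p,q\in\ZZ\}.
$$
One has $\min\mathcal S\le2$ and $\vartheta(\mathcal S)\ll1/\min\mathcal S$. Hence there are coprime $p,q$ with
$$
1\le q\le2V,\qquad|p-qy|<\tfrac12,\qquad\Psi(\Lambda,W)\ll\frac{V^2}{q+V^2|p-qy|}.
$$
The square of the last expression has integral $2V^2/q^2$ over $y\in\RR$. If $p\ne0$ then $|p|\le2q|y|$, which leaves $O(qD^2)$ values of $p$. These pairs contribute $\ll\sum_{q\le2V}V^2/q\lesssim V^2$ to the mean. If $p=0$ then $q=1$, and the contribution is
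$$
\ll D^{-2}\int_\RR\min(V_*^2,|y|^{-1})^2\,dy\ll V_*^2D^{-2}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\begin{prop}\label{prop:smooth}
If $M$ is balanced then $|\Sigma(f_h)-\int f_h|\lesssim\eta$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:reduce} we must bound $\mathcal I(F_1)$, and also $\mathcal I(F_2)$ if $\ell\ge1$. Apply Proposition \ref{prop:random} and put $\nu:=|w|\rho^{-m}$. We split $\mathcal X_w$ according to the rank $j$ of a core $\Lambda$ of $\Gamma$. Let $V=|\Lambda|^{-1}$ and let $\omega$ be the span of $\Lambda$. If $j\ge1$ then \eqref{Xw} gives
\begin{equation}\label{Vmax}
1\le V\ll J(\omega)|w|^{1/2}\rho^{-j}\le|w|\rho^{-j}.
\end{equation}
For such $j$ we sum over all primitive sublattices that satisfy \eqref{Vmax} and $\min\Lambda^*\ge1$, and use \eqref{siegel}. Since $\eta|w|\lesssim1$, we have
\begin{equation}\label{basic}
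|w|^{-1-\ell/3}\,\nu^j\int_{1\le V\ll|w|\rho^{-j}}V^{\ell/3}\frac{dV}V\lesssim|w|^{-1}(\eta|w|)^j\lesssim\eta.
\end{equation}
We will also use the inequalities
\begin{equation}\label{beta}
\beta(w)\le|w|^{(m-1)/2},\qquad\beta(w)w_1^{-1/2}\le|w|^{(m-2)/2}.
\end{equation}

\emph{Cores of rank $0$.} Here $\vartheta(\Gamma),\Psi(\Gamma,W)\ll1$. By \eqref{beta}, both $\beta(w)F_1$ and $\beta(w)F_2$ are $\ll|w|^{-1-\ell/3}$ on $\Omega_w$. The set $\mathcal X_w$ has measure $\ll\nu(\log\rho)^m$, by \eqref{siegel} for sublattices of rank one. Applying \eqref{Xw} to a shortest vector shows that $\mathcal X_w$ is empty unless $|w|\gg\rho/\log\rho$. The contribution is thus $\lesssim|w|^{-\ell/3}\rho^{-m}\lesssim\eta$.

\emph{The function $F_1$, for $j\ge1$.} By Lemma \ref{lem:core} and \eqref{beta}, on $\Omega_w$ one has
$$
\beta(w)F_1\ll|w|^{-1-\ell/3}V^{m+\ell/3}.
$$
After \eqref{siegel} this gives the left side of \eqref{basic}.

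\emph{The function $F_2$, for $j\ge1$.} Now $\ell\ge1$ and $n\ge4$. By Lemma \ref{lem:core}, on $\Omega_w$ one has
$$
F_2\ll|w|^{-n/2}\,V_*^{n-4}\,\min(\Psi(\Lambda,W),|w|)^2\,\min(1,V^2|w|^{-1/2}).
$$
We apply \eqref{siegel} and Proposition \ref{prop:moment}, and treat the two resulting terms separately.

For the term $V^2$ we bound the last minimum by $(V^2|w|^{-1/2})^{1-\ell/3}$. By \eqref{beta},
$$
\beta(w)|w|^{-n/2}\,V^{n-2}\,(V^2|w|^{-1/2})^{1-\ell/3}\le|w|^{-1-\ell/3}V^{m+\ell/3},
$$
so we are again led to \eqref{basic}.

For the term $V_j^2D^{-j-1}$ we bound the last minimum by $1$. We claim that
\begin{equation}\label{claim}
V_j^2V_*^{n-4}\lesssim V^{m-j}|w|^{(\ell+j-2)/2}.
\end{equation}
Note that $\ell+j-2\ge0$. There are three cases.
\begin{itemize}
\item If $j=1$, the left side is $V_*^{m-j}V_*^{\ell+j-2}$.
\item If $2\le j\le m-2$, it is $V^2V_*^{m-j-2}V_*^{\ell+j-2}$.
\item If $j\ge\max(2,m-1)$, then $2j\ge m+1$. As $|w|\lesssim\rho^{m+1}$, \eqref{Vmax} gives $V\lesssim|w|^{1/2}$. The left side is at most $V^{m-j}V^{\ell+j-2}$.
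\end{itemize}
In each case \eqref{claim} follows. Recalling that $D=J(\omega)/V$ and using \eqref{Vmax}, we see that this term contributes
\begin{align*}
&\lesssim\beta(w)\,|w|^{(j-m-2)/2}\,\nu^j\,\EE_\omega\Big[J(\omega)^{-j-1}\int_{0<V\ll J(\omega)|w|^{1/2}\rho^{-j}}dV\Big]\\
&\ll|w|^{-1}\Big(\frac{|w|}{\rho^{m+1}}\Big)^j\ \prod_{i=1}^mw_i^{1-i+j/2}\ \EE_\omega J(\omega)^{-j}.
\end{align*}
Insert Lemma \ref{lem:grass}. The exponent of $w_i$ in the product becomes $(1-i)/2$ for $i\le j$, and remains $1-i+j/2$ for $i>j$. None of these is positive. The contribution is therefore $\lesssim|w|^{-1}(\eta|w|)^j\lesssim\eta$.
\end{proof}

We now remove the smoothing and the assumption that $M$ is balanced.

\begin{thm}\label{thm:shift}
Let $M\subset\RR^m$ be any lattice with $\min M\ge\rho\ge1$. Uniformly in $M$ and in $y_1,\dots,y_k$, one has
$$
\Sigma(\one_B)=\vol(B)+O_{k,m,\varepsilon}(\rho^{-m-\ell/3+\varepsilon}).
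$$
\end{thm}

\begin{proof}
By \eqref{pos} one has $\Sigma(\one_B)\ll\vartheta(M)^k\ll1$, so we may assume that $\rho$ is large.

We enlarge $M$ by a device of Rogers \cite{Rogers}. Let $M'\supset M$ be maximal among the lattices with $\min M'\ge\rho$, and let $t$ be its covering radius. Every $x\in\frac12M'$ lies within $\rho$ of $M'$, since otherwise $M'\cup(x+M')$ would be a larger such lattice. Hence $t\le t/2+\rho$, and $M'$ is balanced. Splitting $M^*$ into cosets of $M'^*$ expresses $\Sigma$ as an average of sums \eqref{Sigma} for $M'$. So we may assume that $M$ is balanced.

Choose admissible functions $h_1,h_2$ with values in $[0,1]$ such that $h_1=1$ on $[1,\infty)$, while $h_2$ has compact support and equals $1$ on $[3^{-m},2^m]$. Let $\mathcal T:=\{\eta,2\eta,4\eta,\dots\}\cap(0,2]$. We claim that
\begin{equation}\label{sandwich}
f_{h_1}(X)\le\one_B(X)\le f_{h_1}(X)+\sum_{t\in\mathcal T}f_{h_2}\big((1+t)^{-1/2}X\big).
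\end{equation}
Only the case where $A:=I-X^tX\ge0$ and $\det A<\eta$ needs proof. Let $t\in\mathcal T$ be least with $\det(A+tI)\ge\eta$. If $t=\eta$ then $\det(A+tI)\le\det A+(2^m-1)\eta$. Otherwise $\det(A+tI)\le2^m\det(A+\frac t2I)$. In both cases $\det(A+tI)\le2^m\eta$. The matrix $X'=(1+t)^{-1/2}X$ satisfies $I-X'^tX'=(A+tI)/(1+t)$, so $f_{h_2}(X')=1$. This proves \eqref{sandwich}.

Rescaling $X$ by $(1+t)^{-1/2}$ replaces $M$ by the balanced lattice $(1+t)^{1/2}M$. Hence Proposition \ref{prop:smooth} applies to each of the $O(\log\rho)$ smooth terms in \eqref{sandwich}. Finally, the singular values of $X\in B$ have bounded joint density, so $\int_B\det(I-X^tX)^{-1+\varepsilon}dX<\infty$. It follows that $\vol(B)-\int f_{h_1}$ and $\int f_{h_2}$ are $O(\eta^{1-\varepsilon})$. Thus $|\Sigma(\one_B)-\vol(B)|\lesssim\eta$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
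One has $T^tT\le R$ if and only if $TR^{-1/2}\in B$. Take $M=R^{1/2}\ZZ^m$ and $y_r=0$. Then $\Sigma(\one_B)=\det(R)^{-k/2}N_k(R)$, and Theorem \ref{thm:shift} applies with $\rho=\mu(R)^{1/2}$.
\end{proof}

\begin{rem}
Let $Q$ be a fixed rational positive definite $k\times k$ matrix, and consider the condition $T^tQT\le R$. Diagonalize $Q$ over $\QQ$ and split $T$ into residue classes. This leads to finitely many sums like \eqref{Sigma}, in which the $r$th row uses the lattice $d_r^{-1/2}M$ for a fixed rational $d_r>0$. That replacement rescales $\Gamma_W$ by a constant. Up to a constant scaling, it changes the lattice of vectors $(v,u-Wv)$ in \eqref{primal} to one that is commensurable with it with bounded index. So the majorants used in Proposition \ref{prop:reduce} change only by constants, and Theorem \ref{thm:upper} holds with main term $\vol(B)\det(Q)^{-m/2}\det(R)^{k/2}$.
\end{rem}

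\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix a nonzero function $\varphi\in C_c^\infty(\mathcal U)$ with $\varphi\ge0$. Let $\rho=\lambda^{1/2}$, let $\gamma\in\{1,\frac12\}$, and put $\tau:=\lambda^\gamma$. We test the error against an oscillation in the entry $R_{11}$:
$$
\mathcal J:=\vol(B)\int\varphi(R)\,e(\tau R_{11}^\gamma)\det(R)^{k/2}E_k(\lambda R)\,dR\ll\sup_{R\in\lambda\,\mathcal U}|E_k(R)|.
$$
By integration by parts the volume term in $E_k$ contributes negligibly. Writing $z$ for the first column of $X$, we obtain up to a negligible error
$$
\mathcal J=\rho^{-km}\sum_{T\in\ZZ^{k\times m}}\Phi(T/\rho),\qquad\Phi(X):=\int_{A\ge0}\varphi(X^tX+A)\,e\big(\tau(|z|^2+A_{11})^\gamma\big)\,dA.
$$

\begin{lem}\label{lem:endpoint}
Up to a negligible error with bounded support,
$$
\Phi(X)=\tau^{-\kappa}e(\tau|z|^{2\gamma})\,b_\tau(X).
$$
Here the $b_\tau$ are smooth functions of $X$ that depend only on $X^tX$ and are supported in a fixed compact subset of $\{z\ne0\}$. As $\tau\to\infty$ they converge with all derivatives to $c\,b$, where $c\ne0$ is a constant and $b\ge0$ is not identically zero.
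\end{lem}

\begin{proof}
Use the coordinates
$$
A=\begin{pmatrix}y&\sqrt y\,v^t\\ \sqrt y\,v&A'+vv^t\end{pmatrix},\qquad dA=y^{\kappa-1}\,dy\,dv\,dA',
$$
where $y>0$, $v\in\RR^{m-1}$ and $A'\ge0$. Then
$$
\Phi(X)=\int_0^\infty y^{\kappa-1}\alpha(X,y)\,e\big(\tau(|z|^2+y)^\gamma\big)\,dy,\qquad\alpha(X,y):=\iint\varphi(X^tX+A)\,dv\,dA'.
$$
The function $\alpha\ge0$ is smooth and even in $\sqrt y$, hence smooth in $(X,y)$ for $y\ge0$. It has compact support, on which $|z|^2+y\ge c_0$ for some $c_0>0$. Moreover $\alpha(X,0)>0$ whenever $\varphi(X^tX)>0$, and such $X$ exist because $k\ge m$.

Insert a smooth cutoff in $y$ that equals $1$ near $0$ and vanishes for $y\ge c_0/2$. The discarded part is negligible by integration by parts. In the remaining part $|z|^2\ge c_0/2$, and we substitute $t=(|z|^2+y)^\gamma-|z|^{2\gamma}$. This gives
$$
e(\tau|z|^{2\gamma})\int_0^\infty t^{\kappa-1}\widetilde\alpha(X,t)\,e(\tau t)\,dt,
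$$
where $\widetilde\alpha$ is smooth with compact support and
$$
b(X):=\widetilde\alpha(X,0)=(\gamma|z|^{2\gamma-2})^{-\kappa}\alpha(X,0).
$$
By the endpoint asymptotics for Fourier integrals \cite[\S2.8]{Erdelyi}, $\tau^\kappa$ times the last integral tends to $\Gamma(\kappa)(-2\pi i)^{-\kappa}b(X)$, uniformly in $X$. The same applies to each derivative in $X$.
\end{proof}

First take $\gamma=1$. For $X=T/\rho$ the number $\tau|z|^2$ is an integer. So $\tau^\kappa\mathcal J$ is a Riemann sum up to a negligible error, and it tends to $c\int b\ne0$. Thus $|\mathcal J|\gg\lambda^{-(m+1)/2}$.

Now take $\gamma=\frac12$, so that $\tau=\rho$. By Poisson summation, up to a negligible error,
$$
\rho^\kappa\mathcal J=\sum_{\Xi\in\ZZ^{k\times m}}\int b_\rho(X)\,e\big(\rho(|z|-\tr\Xi^tX)\big)\,dX.
$$
The gradient of $|z|-\tr\Xi^tX$ has length $\gg1+\|\Xi\|$, unless the first column of $\Xi$ is a unit vector and the other columns vanish. By integration by parts, all terms except these $2k$ are negligible in total. The $2k$ remaining terms are equal, because $b_\rho$ is invariant under $\mathrm O(k)$.

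Consider the term with phase $|z|-z_1$. This phase is stationary exactly where $z=z_1e_1$ with $z_1>0$. There it vanishes, and its Hessian in $(z_2,\dots,z_k)$ is $z_1^{-1}I$. By stationary phase in these variables \cite[Chapter VIII, \S2]{Stein}, the term is asymptotic to
$$
c\,e\Big(\frac{k-1}8\Big)\rho^{-(k-1)/2}\int_0^\infty\!\!\int_{\RR^{k\times(m-1)}}b(z_1e_1,X')\,z_1^{(k-1)/2}\,dX'\,dz_1.
$$
The integral is positive, since $b$ is nonnegative, invariant under $\mathrm O(k)$ and not identically zero. Hence $|\mathcal J|\gg\rho^{-\kappa-(k-1)/2}=\lambda^{-(k+m)/4}$. This proves Theorem \ref{thm:lower}. \qed

\end{document}
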